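\documentclass{amsproc}
\usepackage{amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\D}{{\mathcal D}}
\renewcommand{\H}{{\mathcal H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Density of states in a random magnetic field]{The local index, the spectral shift,
and the density of states in a random magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

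\begin{abstract}
We determine the low energy asymptotics of the integrated density of states of the
two-dimensional Pauli operator in a random magnetic field with zero mean and short range
correlations. The answer is $N(\lambda)\sim\sigma^2/(2\pi^2\abs{\log\lambda})$, where
$\sigma^2$ is the variance of the flux per unit area. The proof rests on an identity between
two spectral shift functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $B=\partial_1a_2-\partial_2a_1$ be a magnetic field in $\R^2$ and let $\Pi=-i\nabla-a$.
Put $D=i\Pi_1-\Pi_2$. The Pauli operator is $P=H\oplus\wt H$, where
\begin{equation}
H=D^*D=\Pi^2-B,\qquad \wt H=DD^*=\Pi^2+B.
\label{a1}
\end{equation}
Suppose that $B$ is a stationary random field with zero mean and short range correlations.
The problem we address is to find the behaviour of the integrated density of states
$N(\lambda)$ of $P$ as $\lambda\to+0$.

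This problem goes back to Casher and Neuberger \cite{CN}. A large region carries a large
random flux, and so by the Aharonov--Casher theorem \cite{AC} it should support many
approximate zero modes. One therefore expects far more low lying states than for $B=0$.
In field theory this is the question of the divergence of the chiral condensate in the
quenched Schwinger model; see \cite{Smilga} for a heuristic analysis and \cite{DHNS} for a
numerical one. Rigorous lower bounds on $N$ for Gaussian fields were obtained by Ueki
\cite{Ueki}. If $B$ depends on one coordinate only, the variables separate \cite{CGL} and one
is led to one-dimensional operators of the type studied by Dyson \cite{Dyson}; see \cite{KV}
for rigorous results on Dyson's singularity. For fields depending on both coordinates, as far
as we know, neither the asymptotics of $N$ nor an upper bound of the correct order has been
obtained. Here we find the asymptotics, including the constant, for a class of fields which
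contains the Gaussian, Poisson and alloy type models.

Our approach is taken from Pushnitski's paper \cite{Push} on the operators
$D=\frac{d}{dt}+A(t)$. There the equality of the index and the spectral flow is obtained as the
zero energy limit of an identity which holds at all energies and does not require $D$ to be
Fredholm. That identity relates the spectral shift function of the pair $DD^*$, $D^*D$ to the
spectral shift function of the endpoints of a path of self-adjoint operators. Our $D$ has this
form in the gauge $a_1=0$, with $t=x_1$ and $A(t)=i\partial_2+a_2(t,\cdot)$. The theorem of
\cite{Push} does not apply to it, because $A'(t)=B(t,\cdot)$ is not of trace class.
We prove instead an identity of the same kind for traces per unit area, see \eqref{a9}.
Its high energy end is given by the flux, and it forces the existence of the right number of
states at exponentially small energies.

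\subsection{Notation}
We write $K_R=\{x\in\R^2:\abs{x}\leq R\}$ and $\beta_\pm=\max(\pm\beta,0)$.
We fix a radial function $\rho\in C_0^\infty(\R^2)$ supported in $K_1$, with $\rho\geq0$ and
$\int\rho=1$, and set $\rho_\ell(x)=\ell^{-2}\rho(x/\ell)$.

Let $T_x$, $x\in\R^2$, be a measurable group of measure preserving maps of a probability space
$\Omega$. We identify a real random variable $X$ with the \emph{stationary field}
$X(x)=X(T_x\omega)$; its expectation is $\E X$ and its norm in $L^p(\Omega)$ is $\norm{X}_p$.
We call $X$ \emph{tame} if its realisations are continuous and $\sup_{K_1}\abs{X}$ has finite
moments of all orders. We call a stationary field $w$ \emph{admissible} if
$\norm{w}_\infty<\infty$, its realisations are $C^1$, and the fields $\partial_1w$,
$\partial_2w$ and $\Delta w$ (the distributional Laplacian) are tame.

By $\H$ we denote the Hilbert space of stationary fields $v$ with realisations in $H^1_{loc}$
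and $\E(v^2+\abs{\nabla v}^2)<\infty$; see \cite[Chapter 7]{JKO}. If $v$, $w$, $\partial_jw\in\H$,
then $\E[v\Delta w]=-\E[\nabla v\cdot\nabla w]$. Convolution with $\rho_\ell$ is a symmetric
contraction in $L^p(\Omega)$ which commutes with $\nabla$.

\subsection{The density of states and the local index}\label{sec.a3}
For a real $B\in L^\infty_{loc}(\R^2)$, choose a real $\f\in C^1$ with $\Delta\f=B$ and take
$a=(-\partial_2\f,\partial_1\f)$. Then
$$
D=e^{-\f}(\partial_1+i\partial_2)e^{\f}.
\qquad\text{Put}\quad
\D=\begin{pmatrix}0&D^*\\ D&0\end{pmatrix}.
$$
The Dirac operator $\D$ is essentially self-adjoint on $C_0^\infty(\R^2;\C^2)$, and the group
$e^{is\D}$ has propagation speed at most one \cite{Chernoff}. We define $P=\D^2$. A different
choice of $\f$ amounts to a gauge transformation. For a tame field $B$, the integrated density
of states is
$$
N(\lambda)=N(\lambda;B)=\E\Tr\bigl(1_Q\,1_{[0,\lambda]}(P)\,1_Q\bigr),\qquad Q=(0,1)^2.
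$$

Fix an even Schwartz function $f\geq0$ on $\R$ such that $f(0)=1$, $f$ is strictly decreasing on
$[0,\infty)$, and the Fourier transform of $f$ is supported in $[-1,1]$. One can take
$f(s)=c\int_{\abs{s}}^\infty yq(y)^2dy$, where $q\neq0$ is a real even Schwartz function with
Fourier transform supported in $[-\frac12,\frac12]$. For $t\in\R$, the operators
$f(e^{2t}\sqrt H)$ and $f(e^{2t}\sqrt{\wt H})$ have continuous kernels (see the proof of
Lemma~\ref{l.b1}). We denote their diagonal values by $k^+_t(x;B)$ and $k_t^-(x;B)$.
These are non-negative and gauge invariant. By the finite propagation speed,
\begin{equation}
k_t^\pm(x;B)\text{ depends only on the restriction of $B$ to }x+K_{2r},\quad r=e^{2t}.
\label{a2}
\end{equation}
For a tame $B$ we set
\begin{gather}
z(t;B)=\E\bigl[k_t^+(0;B)+k_t^-(0;B)\bigr]=\int_{[0,\infty)}f(e^{2t}\sqrt\lambda)\,dN(\lambda;B),
\label{a3}
\\
\iota(t;B)=k_t^+(0;B)-k_t^-(0;B).
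\label{a4}
\end{gather}
The function $z(t;B)$ is non-increasing in $t$; it is a smoothed version of $N(e^{-4t})$.
The random variable $\iota(t;B)$ is the density of the regularised index of $D$, and we call it
the \emph{local index}. Clearly, $\E\abs{\iota(t;B)}\leq z(t;B)$.

\subsection{Main result}
Let $B$ be a tame field, and put $B^h(x)=hB(hx)$ for $h>0$. We make two assumptions.
First, for every $p<\infty$ and every compactly supported $\psi\in L^2(\R^2)$,
\begin{equation}
\Bigl\lVert\int B\psi\,dx\Bigr\rVert_p\leq C_p\norm{\psi}_{L^2}.
\label{a5}
\end{equation}
This implies $\E B=0$. Secondly, there is $\sigma\geq0$ such that for every real
$\psi\in C_0^\infty(\R^2)$,
\begin{equation}
\int B^h\psi\,dx\ \to\ {\mathcal N}\bigl(0,\sigma^2\norm{\psi}^2_{L^2}\bigr)
\quad\text{in law as }h\to\infty.
\label{a6}
\end{equation}
These assumptions hold in the following cases.

(i) $B$ is a centred stationary Gaussian field with continuous realisations and integrable
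covariance. Here $\sigma^2=\int\E[B(x)B(0)]dx$.

(ii) $B$ is a centred tame field with a finite range of dependence, for instance a centred
Poisson field with a continuous compactly supported profile. The formula for $\sigma^2$ is the same.

(iii) $B(x)=\sum_{n\in\Z^2}\xi_nq(x-n-y)$, where $q$ is continuous with compact support, $\xi_n$
are centred i.i.d.\ variables with all moments finite, and $y$ is independent of them and uniform
in $Q$. Here $\sigma^2=\E\xi_0^2\,(\int q)^2$.

In case (i) one only has to compute variances. In cases (ii) and (iii), \eqref{a5} follows from
the Marcinkiewicz--Zygmund inequality, and \eqref{a6} is the central limit theorem for finitely
dependent variables.

\begin{theorem}\label{thm.a1}
Let $B$ be a tame field satisfying \eqref{a5} and \eqref{a6}. Then
\begin{equation}
\lim_{\lambda\to+0}\abs{\log\lambda}\,N(\lambda)=\frac{\sigma^2}{2\pi^2}.
\label{a7}
\end{equation}
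\end{theorem}

The quenched chiral condensate at mass $m$, with an ultraviolet cutoff, is
$\Sigma(m)=\int_{[0,1]}m(\lambda+m^2)^{-1}dN(\lambda)$.

\begin{corollary}\label{cr.a2}
Under the same assumptions, if $\sigma>0$, then
\begin{equation}
\Sigma(m)=\frac{\sigma^2}{4\pi^2\,m\abs{\log m}}\,(1+o(1)),\qquad m\to+0.
\label{a8}
\end{equation}
\end{corollary}

Formula \eqref{a7} is a two-dimensional counterpart of Dyson's law, in which the order is
$\abs{\log\lambda}^{-2}$. For $\sigma=0$ it gives only $N(\lambda)=o(1/\abs{\log\lambda})$.
That case includes stationary vector potentials with short range correlations, for which power
laws are predicted \cite{LFSG}; we do not study these.

\subsection{The strategy of the proof}
The main tool is the following statement.

\begin{proposition}\label{p1}
Let $B$ be any tame field and let $w$ be admissible. Then for all real $t_0<t_1$,
\begin{multline}
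\int_{t_0}^{t_1}\bigl(z(t;B)-z(t;B-\Delta w)\bigr)dt
\\
=\int_0^1\E\bigl[w\,\bigl(\iota(t_1;B-s\Delta w)-\iota(t_0;B-s\Delta w)\bigr)\bigr]ds.
\label{a9}
\end{multline}
Moreover, for all $t\in\R$,
\begin{equation}
z(t+\norm{w}_\infty;B)\leq z(t;B-\Delta w)\leq z(t-\norm{w}_\infty;B).
\label{a10}
\end{equation}
\end{proposition}

The l.h.s.\ of \eqref{a9} is an integral transform of $N(\cdot;B)-N(\cdot;B-\Delta w)$, which is
the spectral shift function per unit area for the endpoints of a path of Pauli operators.
The r.h.s.\ involves in the same way the spectral shift of the pairs $\wt H$, $H$, weighted by $w$.

We combine Proposition~\ref{p1} with a double obstacle problem. For $b\in L^2(\Omega)$ and
$h\geq0$, put
\begin{equation}
J(v;b)=-\E\bigl[2vb+\abs{\nabla v}^2\bigr],\qquad
G(h;b)=\sup\{J(v;b):v\in\H,\ \abs{v}\leq h\}.
\label{a11}
\end{equation}
In outline, the argument is as follows. By \eqref{a10}, we may replace $B$ by a local average $b$.
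For a slowly varying field and a suitable $t_0$ one has $k^\pm_{t_0}\approx b_\pm/2\pi$. Let $w$ be
the maximiser in \eqref{a11}. Then \eqref{a10} bounds $z(t_0+h)$ from above by
$\E\abs{b-\Delta w}/2\pi$, which is at most $G'(h)/4\pi$. The identity \eqref{a9} bounds
$\int_0^hz(t_0+t)dt$ from below by $G(h)/4\pi$. Thus both bounds are sharp. Finally, the scale
invariance of white noise shows that $G(h)$ grows as $\frac{\sigma^2}{2\pi}\log h$, so the obstacle
problem never has to be solved.

Several ingredients are borrowed. The computation behind \eqref{a9} is the standard derivation of
the chiral anomaly, and \eqref{a9} is a form of Schwinger's formula for the determinant
\cite{Schwinger}. Comparison of Pauli operators by a bounded change of $\f$ is well known, see e.g.\
\cite{BER}. The approximation $k^\pm\approx b_\pm/2\pi$ underlies Demailly's holomorphic Morse
inequalities \cite{Demailly}; see also \cite{Elton}. On compact surfaces, determinants were related
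to a one-sided obstacle problem by Berman \cite{Berman}. The one-dimensional analogue of
\eqref{a11} is the taut string problem \cite{LS}.

Section~\ref{sec.b} contains the proofs of Theorem~\ref{thm.a1}, Corollary~\ref{cr.a2} and
Proposition~\ref{p1}, except for the statement on the growth of $G$. That statement involves no
operators and is proven in Section~\ref{sec.c}.

\section{Proofs}\label{sec.b}

\subsection{Local estimates}

\begin{lemma}\label{l.b1}
Let $B\in L^\infty_{loc}(\R^2)$ be real, $\beta\in\R$ and $r=e^{2t}$. Suppose that
$\abs{\beta}\leq M$ and that $\abs{B}\leq M$, $\abs{B-\beta}\leq\e$ on $K_{2r}$. Then
$$
\Bigl\lvert k_t^\pm(0;B)-\frac{\beta_\pm}{2\pi}\Bigr\rvert\leq Cr^{-2}+C(1+r^2M)^2\e,
$$
where $C$ depends only on $f$.
\end{lemma}

\begin{proof}
1. By dilation, $k_t^\pm(0;B)=r^{-2}k_0^\pm(0;r^2B(r\,\cdot))$. So we may assume $r=1$, and also
$\e\leq2M$. For a constant field $\beta\neq0$, summation over the Landau levels gives
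$$
k_0^\pm(0;\beta)=\frac{\beta_\pm}{2\pi}
+\frac{\abs{\beta}}{2\pi}\sum_{n\geq1}f\bigl(\sqrt{2n\abs{\beta}}\bigr).
$$
The last term is at most $\frac1{4\pi}\int_0^\infty f(\sqrt y)dy=k_0^\pm(0;0)$. It remains to
compare $B$ with $\beta$.

2. By \eqref{a2}, we may assume that $B=\beta$ outside $K_2$. We give the subscripts $0$ and $1$ to
the operators $\D$, $P$ with the fields $\beta$ and $B$; in this proof $\Pi$ corresponds to $\beta$.
The logarithmic potential of $B-\beta$ yields a divergence free vector potential $a'$ with
$\abs{a'}\leq C\e$. Hence
$$
\norm{\D_1-\D_0}\leq C\e,\qquad P_1-P_0=-2a'\cdot\Pi+\abs{a'}^2\mp(B-\beta).
$$
Let $c=1+M$ and $R_j=(P_j+c)^{-1}$. The diamagnetic inequality \cite[Chapter 1]{CFKS} gives
$\abs{R_ju}\leq(-\Delta+1)^{-1}\abs{u}$ for each of the two components. Thus
$\norm{R_j}_{L^2\to L^\infty}\leq C$. Since $\norm{\Pi R_0}\leq1$ and $\norm{R_0}\leq1/c$, we have
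$\norm{(P_1-P_0)R_0}\leq C\e$. By the resolvent identity,
$\norm{R_1-R_0}_{L^2\to L^\infty}\leq C\e$.

3. Write $f(\D_j)=R_j\,q(\D_j)R_j$ with $q(s)=(s^2+c)^2f(s)$. As $R_j$ maps $L^2$ continuously into
$H^2_{loc}$, the kernel of $f(\D_j)$ is continuous. We have $\norm{q(\D_j)}\leq Cc^2$. Representing
$q$ as a Fourier integral and using Duhamel's formula, we get
$\norm{q(\D_1)-q(\D_0)}\leq Cc^2\e$. Changing the three factors one at a time, we obtain
$\norm{f(\D_1)-f(\D_0)}_{L^1\to L^\infty}\leq Cc^2\e$. This bounds the difference of the kernels.
\end{proof}

From now on, except in Section~\ref{sec.b5}, the field $B$ is that of Theorem~\ref{thm.a1}.

\begin{lemma}\label{l.b2}
Let $\psi\in H^{1/2}(\R^2)$ be supported in $K_1$. Then for all $h>0$ and $p<\infty$, the norm of
$\psi*B^h$ in the H\"older space $C^{1/4}(K_2)$ is bounded in $L^p(\Omega)$ by
$C_p\norm{\psi}_{H^{1/2}}$.
\end{lemma}

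\begin{proof}
The field $B^h$ satisfies \eqref{a5} with the same constants as $B$. Therefore $X=\psi*B^h$ satisfies
$\norm{X(0)}_p\leq C_p\norm{\psi}_{L^2}$ and
$$
\norm{X(x)-X(y)}_p\leq C_p\norm{\psi(\cdot+x-y)-\psi}_{L^2}
\leq C_p'\abs{x-y}^{1/2}\norm{\psi}_{H^{1/2}}.
$$
Now apply Kolmogorov's continuity theorem with $p>8$.
\end{proof}

Let $\Phi(x)=\frac1{2\pi}\log\abs{x}$ and $g_\ell=\Phi-\rho_\ell*\Phi$. Then $g_\ell(x)=g_1(x/\ell)$.
The function $g_1$ is supported in $K_1$, because $\rho$ is radial. It belongs to $H^{1/2}$, and
$\nabla g_1\in L^1$. Put
\begin{equation}
b_\ell=\rho_\ell*B,\qquad u_\ell=g_\ell*B,\qquad\text{so that}\quad\Delta u_\ell=B-b_\ell.
\label{b1}
\end{equation}
We have $\ell b_\ell(\ell x)=(\rho*B^\ell)(x)$ and $\ell^{-1}u_\ell(\ell x)=(g_1*B^\ell)(x)$.
By Lemma~\ref{l.b2}, for all $p<\infty$ and $\ell>0$,
\begin{equation}
\Bigl\lVert\,\sup_{K_\ell}\bigl(\ell^{-1}\abs{u_\ell}+\ell\abs{b_\ell}+\ell^2\abs{\nabla b_\ell}\bigr)
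\Bigr\rVert_p\leq C_p.
\label{b2}
\end{equation}

\subsection{Reduction to the obstacle problem}
Let $L$ be a large parameter; the constants $C$ below do not depend on it. We set $\delta=1/50$ and
$$
\ell=L^{1-\delta},\qquad \ell_1=L^{1-3\delta},\qquad d=L^{1-\delta/2},\qquad
r=e^{2t_0}=L^{(1+\delta)/2}.
$$
Write $b=b_\ell$, $u=u_\ell$, and $\bar v=\rho_{\ell_1}*v$ for any stationary field $v$.
By \eqref{b2},
\begin{equation}
\E\abs{\bar b-b}\leq\ell_1\E\abs{\nabla b}\leq C\ell_1\ell^{-2}=CL^{-1-\delta}.
\label{b3}
\end{equation}
The field $u$ may be unbounded, so we truncate it. Fix $\theta\in C_0^\infty(\R)$ with
$\abs{\theta}\leq2$ and $\theta(y)=y$ for $\abs{y}\leq1$. Put $\wh u=d\,\theta(u/d)$ and
\begin{equation}
\wh B=B-\Delta\wh u=B-\theta'(u/d)(B-b)-d^{-1}\theta''(u/d)\abs{\nabla u}^2.
\label{b4}
\end{equation}
Since $\abs{\nabla u(x)}\leq C\ell\sup_{x+K_\ell}\abs{B}$, the field $\wh u$ is admissible and
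$\wh B$ is tame. By \eqref{a10},
\begin{equation}
z(t+2d;B)\leq z(t;\wh B)\leq z(t-2d;B).
\label{b5}
\end{equation}

\begin{lemma}\label{l.b3}
For every stationary field $v$ with $\abs{v}\leq2L$,
$$
\E\Bigl\lvert k_{t_0}^\pm(0;\wh B-\Delta\bar v)-\frac1{2\pi}(b-\Delta\bar v)_\pm\Bigr\rvert
\leq CL^{-1-\delta}.
$$
\end{lemma}

\begin{proof}
1. We have
$$
\abs{\Delta\bar v}\leq CL\ell_1^{-2}=CL^{-1+6\delta},\qquad
\abs{\nabla\Delta\bar v}\leq CL\ell_1^{-3}=CL^{-2+9\delta}.
$$
Let $\Omega_0$ be the event $\sup_{K_\ell}\abs{u}\leq d$. On this event $\wh B=b$ in
$K_\ell\supset K_{2r}$. By \eqref{b2}, Lemma~\ref{l.b1} then applies with
$$
\beta=(b-\Delta\bar v)(0),\qquad M=YL^{-1+6\delta},\qquad\e=YrL^{-2+9\delta},
$$
where all moments of $Y\geq1$ are bounded uniformly in $L$. So the contribution of $\Omega_0$ to the
expectation is at most
$$
Cr^{-2}+CL^{14\delta}\,rL^{-2+9\delta}=CL^{-1-\delta}+CL^{-3/2+47\delta/2}\leq CL^{-1-\delta}.
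$$

2. By \eqref{b2}, the probability of $\Omega\setminus\Omega_0$ is at most
$C_p(\ell/d)^p=C_pL^{-p\delta/2}$ for every $p$. On this event we use Lemma~\ref{l.b1} with $\beta=0$ and
$\e=M=\sup_{K_{2r}}\abs{\wh B-\Delta\bar v}$. By \eqref{b4} and the tameness of $B$, the variable under
the expectation is bounded in $L^2(\Omega)$ by a fixed power of $L$. By the Cauchy--Schwarz
inequality, the contribution of $\Omega\setminus\Omega_0$ decays faster than any power of $L$.
\end{proof}

\begin{lemma}\label{l.b4}
For $0\leq h\leq2L$,
$$
\Bigl\lvert\int_0^hz(t_0+t;\wh B)\,dt-\frac1{4\pi}G(h;b)\Bigr\rvert\leq CL^{-\delta}.
$$
\end{lemma}

\begin{proof}
1. Write $G(h)=G(h;b)$ and $J(v)=J(v;b)$. The functional $J$ is concave and continuous on $\H$, and
a maximising sequence in \eqref{a11} is bounded in $\H$. By weak compactness there is a maximiser
$v=v_h$. The function $G$ is concave and $0\leq G(h)\leq2h\E\abs{b}$. Hence $G(h)=\int_0^hG'(t)dt$,
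where $G'$ denotes the right derivative.

Let $\eta\in\H$ and $\abs{\eta}\leq1$. For $\e>0$ we have $J(v-\e\eta)\leq G(h+\e)$, with equality
at $\e=0$. Differentiation at $\e=0$ gives
$$
2\E[\eta b+\nabla v\cdot\nabla\eta]\leq G'(h).
$$
Take $\eta=\bar\zeta$, where $\zeta=\sign(\bar b-\Delta\bar v)$. Integrating by parts and moving the
convolution to the other factor, we get
\begin{equation}
2\E\abs{\bar b-\Delta\bar v}\leq G'(h).
\label{b6}
\end{equation}

2. The field $\bar v$ is admissible and $\abs{\bar v}\leq h$. Using \eqref{a10}, Lemma~\ref{l.b3},
\eqref{b3} and \eqref{b6}, we obtain
\begin{multline*}
z(t_0+h;\wh B)\leq z(t_0;\wh B-\Delta\bar v)
\\
\leq\frac1{2\pi}\E\abs{b-\Delta\bar v}+CL^{-1-\delta}
\leq\frac1{4\pi}G'(h)+CL^{-1-\delta}.
\end{multline*}
Integration over $h$ gives the required upper bound.

3. By \eqref{b5} and Lemma~\ref{l.b3} applied to the zero field,
$$
z(t_0+2d;B)\leq z(t_0;\wh B)\leq\frac1{2\pi}\E\abs{b}+CL^{-1-\delta}\leq C/\ell.
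$$
Since $L$ can be arbitrarily large, $z(t;B)\to0$ as $t\to\infty$. For a fixed $L$, it follows from
\eqref{a10} and \eqref{b5} that
\begin{equation}
\sup_{0\leq s\leq1}\E\abs{\iota(t_1;\wh B-s\Delta\bar v)}\leq z(t_1-h-2d;B)\to0,\qquad t_1\to\infty.
\label{b7}
\end{equation}

4. By \eqref{a10}, for every $t_1>t_0$,
\begin{multline*}
\int_{t_0}^{t_1}\bigl(z(t;\wh B)-z(t;\wh B-\Delta\bar v)\bigr)dt
\\
\leq\int_{t_0}^{t_1}\bigl(z(t;\wh B)-z(t+h;\wh B)\bigr)dt
\leq\int_0^hz(t_0+t;\wh B)\,dt.
\end{multline*}
Apply the identity \eqref{a9} to the l.h.s.\ and let $t_1\to\infty$. In view of \eqref{b7}, this gives
$$
\int_0^hz(t_0+t;\wh B)\,dt\geq-\int_0^1\E\bigl[\bar v\,\iota(t_0;\wh B-s\Delta\bar v)\bigr]ds.
$$
By Lemma~\ref{l.b3} applied to $sv$, and since $\abs{\bar v}\leq2L$, the r.h.s.\ differs by at most
$CL^{-\delta}$ from
$$
-\frac1{2\pi}\int_0^1\E\bigl[\bar v\,(b-s\Delta\bar v)\bigr]ds=\frac1{4\pi}J(\bar v).
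$$
Finally, $\E\abs{\nabla\bar v}^2\leq\E\abs{\nabla v}^2$ and $\E[\bar vb]=\E[v\bar b]$. So \eqref{b3} yields
$$
J(\bar v)\geq J(v)-2h\E\abs{\bar b-b}\geq G(h)-CL^{-\delta},
$$
and the lower bound follows.
\end{proof}

The next lemma is proven in Section~\ref{sec.c}. It is the only place where \eqref{a6} is used.

\begin{lemma}\label{l.b5}
Let $1<\alpha\leq2$ and $\ell=L^{1-\delta}$. Then
$$
\lim_{L\to\infty}\bigl(G(\alpha L;b_\ell)-G(L;b_\ell)\bigr)=\frac{\sigma^2}{2\pi}\log\alpha.
$$
\end{lemma}

\subsection{Proof of Theorem~\ref{thm.a1}}
1. Write $z(t)=z(t;B)$ and $\varkappa=\sigma^2/8\pi^2$, and fix $\alpha\in(1,2]$.
By Lemmas~\ref{l.b4} and~\ref{l.b5},
$$
I_L:=\int_L^{\alpha L}z(t_0+t;\wh B)\,dt\to\varkappa\log\alpha,\qquad L\to\infty.
$$
By \eqref{b5} and monotonicity,
$$
(\alpha-1)L\,z(\alpha L+t_0+2d)\leq I_L\leq(\alpha-1)L\,z(L+t_0-2d).
$$
Here $t_0$ and $d$ are continuous functions of $L$, and both are $o(L)$. Therefore
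$$
\frac{\varkappa\log\alpha}{\alpha-1}\leq\liminf_{h\to\infty}hz(h)\leq\limsup_{h\to\infty}hz(h)
\leq\frac{\varkappa\,\alpha\log\alpha}{\alpha-1}.
$$
Letting $\alpha\to1$, we find that $hz(h)\to\varkappa$ as $h\to\infty$.

2. It remains to pass from $z$ to $N$. For $\mu\geq1$, Lemma~\ref{l.b1} with $\beta=0$ and
$r=\mu^{-1/2}$ gives $f(1)N(\mu)\leq C\mu$. Thus $\int\min(1,\mu^{-2})dN(\mu)<\infty$.
Let $\lambda=e^{-4h}<1$ and $0<\e<1$. By \eqref{a3} and the bound $f(s)\leq Cs^{-4}$,
\begin{align*}
z((1-\e)h)&\geq f(e^{-2\e h})N(\lambda),
\\
z((1+\e)h)&\leq N(\lambda)+Ce^{-8\e h}\int_{(\lambda,\infty)}(\lambda/\mu)^2dN(\mu)
\leq N(\lambda)+Ce^{-8\e h}.
\end{align*}
Multiply by $h$, let $h\to\infty$ and then $\e\to0$. We get $hN(e^{-4h})\to\varkappa$, which is
\eqref{a7}.
\qed

\subsection{Proof of Corollary~\ref{cr.a2}}
For $m,\e\in(0,1)$ we have
$$
(1+m^\e)^{-1}N(m^{2+\e})\leq m\Sigma(m)\leq N(m^{2-\e})+m^\e N(1).
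$$
Multiply by $\abs{\log m}$, let $m\to+0$ using \eqref{a7}, and then let $\e\to0$.
\qed

\subsection{Proof of Proposition~\ref{p1}}\label{sec.b5}
Of the results above, this proof uses only Lemma~\ref{l.b1}.

1. First let $\f$ and $w$ be real $C^1$ functions on a flat torus. Let $D_s$ and $\D_s$ be the
operators on the torus corresponding to $\f-sw$. Then $D_s=e^{sw}D_0e^{-sw}$ and $\D_s=\D_0+sV$,
where $V$ is a bounded multiplication operator. With $\gamma=\diag(1,-1)$, the relation
$\partial_sD_s=wD_s-D_sw$ and its adjoint read
$$
V=-(\D_s\gamma w+\gamma w\D_s).
$$
The eigenvalues $\mu_j(s)$ and an orthonormal eigenbasis $e_j(s)$ of $\D_s$ can be chosen analytic in
$s$, and then
$$
\mu_j'=(Ve_j,e_j)=-2\mu_j(\gamma we_j,e_j).
$$
It follows that
$\partial_sf(e^{2t}\mu_j)=-(\gamma we_j,e_j)\,\partial_tf(e^{2t}\mu_j)$.
We can sum over $j$, because $f$ is a Schwartz function, $\abs{\mu_j'}\leq\norm{V}$, and the eigenvalue
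counting function grows polynomially. This gives
$\partial_s\Tr f(e^{2t}\D_s)=-\partial_t\Tr(\gamma wf(e^{2t}\D_s))$, and so
\begin{multline}
\int_{t_0}^{t_1}\Tr\bigl(f(e^{2t}\D_0)-f(e^{2t}\D_1)\bigr)dt
\\
=\int_0^1\Tr\bigl(\gamma w\,(f(e^{2t_1}\D_s)-f(e^{2t_0}\D_s))\bigr)ds.
\label{b8}
\end{multline}

2. The eigenvalues of $\D_0^2$ are the min-max values of the two quotients
$$
\int\abs{(\partial_1\pm i\partial_2)\psi}^2e^{\mp2\f}dx\Big/\int\abs{\psi}^2e^{\mp2\f}dx,
\qquad\psi\in H^1.
$$
If $\abs{w}\leq h$, then replacing $\f$ by $\f-w$ multiplies these quotients by a factor between
$e^{-4h}$ and $e^{4h}$. Since $f$ is even and decreasing on $[0,\infty)$,
\begin{equation}
\Tr f(e^{2(t+h)}\D_0)\leq\Tr f(e^{2t}\D_1)\leq\Tr f(e^{2(t-h)}\D_0).
\label{b9}
\end{equation}

3. Now let $B$ be tame and $w$ admissible. Let $Q_n=(0,n)^2$. Choose $\chi_n\in C_0^\infty(Q_n)$ with
$0\leq\chi_n\leq1$, such that $\chi_n=1$ at distance at least one from $\partial Q_n$ and the first
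and second derivatives are bounded uniformly in $n$. Extend $B|_{Q_n}$ and $\chi_nw$ to functions
$B_n$ and $w_n$ on $\R^2$ which change sign under the shift by $(n,0)$ and are invariant under the
shift by $(0,n)$. On the torus $\R^2/(2n\Z\times n\Z)$ the function $B_n$ is bounded and has zero
mean. Hence $B_n=\Delta\f$ for some $\f\in C^1$ on this torus, and \eqref{b8}, \eqref{b9} apply to
$\f$ and $w_n$, with $h=\norm{w}_\infty$.

Let $t$ range over a bounded set, and let $n$ be large. By the finite propagation speed, the diagonal
values of the kernels on the torus are $k_t^\pm(x;B_n-s\Delta w_n)$. Changing the sign of the field
interchanges $k^+$ and $k^-$, as one sees by complex conjugation in \eqref{a1}. Thus the two halves
of the torus contribute equally:
$$
\Tr f(e^{2t}\D_s)=2\int_{Q_n}(k_t^++k_t^-)dx,\qquad
\Tr\bigl(\gamma w_nf(e^{2t}\D_s)\bigr)=2\int_{Q_n}w_n(k_t^+-k_t^-)dx.
$$
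At distance more than $2e^{2t}+1$ from $\partial Q_n$, property \eqref{a2} allows us to replace $B_n$,
$w_n$ by $B$, $w$. There the expectations of the two integrands are $z(t;B-s\Delta w)$ and
$\E[w\,\iota(t;B-s\Delta w)]$. The rest of $Q_n$ has area $O(n)$. On it the expectations of the moduli of
the integrands are bounded uniformly in $n$, $x$, $s$, $t$, by Lemma~\ref{l.b1} with $\beta=0$ and by
tameness. Take expectations in \eqref{b8} and \eqref{b9}, divide by $2n^2$ and let $n\to\infty$.
This yields \eqref{a9} and \eqref{a10}.
\qed

\section{Scaling argument}\label{sec.c}

To prove Lemma~\ref{l.b5}, we show that the value of a stationary obstacle problem is determined, up
to a small error, by the law of its data on a large disc. We then compare the scales $L$ and
$\alpha L$.

\subsection{Localisation of the obstacle problem}
For tame fields $U$ and $\beta$, put
$$
\Gamma(U,\beta)=\sup\{J(v;\beta):v\in\H,\ \abs{v+U}\leq1\}.
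$$
For $R\geq1$ and non-random functions $U,\beta\in C(K_R)$, put
\begin{equation}
F_R(U,\beta)=\sup\Bigl\{-\int\rho_R\,(2V\beta+\abs{\nabla V}^2)dx:
V\in H^1(K_R),\ \abs{V+U}\leq1\Bigr\}.
\label{c1}
\end{equation}

\begin{lemma}\label{l.c1}
The functional $F_R$ is finite and continuous on $C(K_R)\times C(K_R)$. The supremum in \eqref{c1}
does not change if $V$ is required to be a polynomial with rational coefficients.
\end{lemma}

\begin{proof}
Every competitor satisfies $\abs{V}\leq1+\abs{U}$. So $F_R<\infty$, and $F_R$ is Lipschitz in $\beta$,
locally uniformly in $U$. Given $U_0$, choose a smooth $V_0$ with $\abs{V_0+U_0}\leq1/4$; in particular,
$F_R>-\infty$. Let $U$, $U'$ be within $1/4$ of $U_0$, and let $\abs{U-U'}\leq\e<1/2$. If $V$ is a
competitor for $U$, then $V_\e=(1-2\e)V+2\e V_0$ satisfies $\abs{V_\e+U}\leq1-\e$. So $V_\e$ is a
competitor for $U'$, and by concavity
$$
F_R(U',\beta)\geq(1-2\e)F_R(U,\beta)-C\e,
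$$
where $C$ depends only on $V_0$ and $\sup\abs{\beta}$. Interchanging $U$ and $U'$, we get continuity.

Next, $V_\e\to V$ in $H^1$ as $\e\to0$. Since $U$ is uniformly continuous, a small dilation followed by
mollification approximates $V_\e$ in $H^1(K_R)$ by smooth functions $W$ with
$\abs{W+U}\leq1-\e/2$. These can be approximated in $C^1(K_R)$ by polynomials with rational coefficients.
\end{proof}

\begin{lemma}\label{l.c2}
Let $U$, $\beta$ be stationary fields whose norms in $C^{1/4}(K_2)$ have finite moments of all orders.
Then for $R\geq1$ we have $\norm{F_R(U,\beta)}_2\leq CR$ and
$$
\E F_R(U,\beta)-CR^{-1/2}\leq\Gamma(U,\beta)\leq\E F_R(U,\beta),
$$
where $C$ depends only on $\rho$ and on bounds for these moments.
\end{lemma}

\begin{proof}
1. If $v\in\H$ and $\abs{v+U}\leq1$, then almost every realisation of $v$ is a competitor in \eqref{c1}.
By stationarity, $J(v;\beta)=-\E\int\rho_R(2v\beta+\abs{\nabla v}^2)dx$. This proves the upper bound.

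2. Let $Y-1$ be the largest of the norms of $U$ and $\beta$ in $C^{1/4}(n+K_2)$, where $n\in\Z^2$,
$\abs{n}\leq R+1$. Then $\E Y^{20}\leq CR^2$. For $\e=Y^{-4}$, the function $V_0=-\rho_\e*U$ satisfies
$\abs{V_0+U}\leq1$ and $\abs{\nabla V_0}\leq CY^5$ on $K_R$. Also, $\abs{V\beta}\leq Y^2$ for every
competitor $V$. Hence $\abs{F_R}\leq CY^{10}$, and so $\norm{F_R}_2\leq CR$.

Enumerate the polynomials with rational coefficients. Let $V(\cdot,\omega)$ be the first one which is
a competitor in \eqref{c1} and gives a value at least $F_R-1/R$. This choice is measurable, and
\begin{equation}
\E\int\rho_R\abs{\nabla V}^2dx\leq\E\bigl[2Y^2+\abs{F_R}+1\bigr]\leq CR.
\label{c2}
\end{equation}

3. Define $v(\omega)=\int\rho_R(y)V(y,T_{-y}\omega)dy$. The corresponding stationary field is
$$
v(T_x\omega)=\int\rho_R(x-y)V(x-y,T_y\omega)\,dy.
$$
For $y\in K_R$ we have $\abs{V(y,T_{-y}\omega)+U(\omega)}\leq1$, and therefore $\abs{v+U}\leq1$.
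By stationarity, $\E[v\beta]=\E\int\rho_RV\beta\,dx$. Differentiating in $x$ and using
$\int\nabla\rho_R=0$, we get
$$
\nabla v=\int\rho_R(y)(\nabla V)(y,T_{-y}\omega)\,dy
+\int\nabla\rho_R(y)\bigl(V(y,T_{-y}\omega)+U(\omega)\bigr)dy.
$$
The second term is bounded by $C/R$. By Jensen's inequality and \eqref{c2},
$$
\E\abs{\nabla v}^2\leq\Bigl(\Bigl(\E\int\rho_R\abs{\nabla V}^2dx\Bigr)^{1/2}+\frac CR\Bigr)^2
\leq\E\int\rho_R\abs{\nabla V}^2dx+CR^{-1/2}.
$$
Thus $v\in\H$ and $J(v;\beta)\geq\E F_R-CR^{-1/2}$.
\end{proof}

\subsection{Proof of Lemma~\ref{l.b5}}
1. For $v\in\H$ and $w$, $\partial_jw\in\H$, integration by parts gives
\begin{equation}
J(w+v;b)=J(w;b)+J(v;b-\Delta w).
\label{c3}
\end{equation}
Let $h=L$ or $h=\alpha L$. Since $g_h-g_\ell\in C_0^\infty$, we can take $w=u_h-u_\ell$.
By \eqref{b1}, $b_\ell-\Delta w=b_h$. Therefore
$$
G(h;b_\ell)=J(u_h-u_\ell;b_\ell)+\Gamma_h,\qquad
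\Gamma_h=\sup\{J(v;b_h):v\in\H,\ \abs{v+u_h-u_\ell}\leq h\}.
$$
Using \eqref{c3} once more, we obtain
\begin{equation}
G(\alpha L;b_\ell)-G(L;b_\ell)=J(u_{\alpha L}-u_L;b_L)+\Gamma_{\alpha L}-\Gamma_L.
\label{c4}
\end{equation}

2. Let us show that $\Gamma_{\alpha L}-\Gamma_L\to0$. The substitution $v(x)=hv_1(x/h)$ gives
$\Gamma_h=\Gamma(U_h,\beta_h)$, where the fields
$$
U_h=g_1*B^h-g_{\ell/h}*B^h,\qquad\beta_h=\rho*B^h
$$
are stationary with respect to the group $T_{hx}$. We have
$\norm{g_{\ell/h}}_{H^{1/2}}\leq C(\ell/h)^{1/2}\to0$. By Lemma~\ref{l.b2}, the hypothesis of
Lemma~\ref{l.c2} holds uniformly in $L$, and $g_{\ell/h}*B^h\to0$ in probability in $C(K_R)$ for each $R$.

By \eqref{a5}, the convergence \eqref{a6} extends to all real compactly supported $\psi\in L^2$.
Applying it to linear combinations, we see that the finite dimensional distributions of
$(g_1*B^h,\rho*B^h)$ converge as $h\to\infty$. Lemma~\ref{l.b2} gives tightness. Hence
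$(U_h,\beta_h)$ converges in law in $C(K_R)\times C(K_R)$ as $L\to\infty$, and the limit is the same
for $h=L$ and for $h=\alpha L$. The functional $F_R$ is continuous, and the variables
$F_R(U_h,\beta_h)$ are bounded in $L^2(\Omega)$. So their expectations converge to the same limit in
the two cases. By Lemma~\ref{l.c2},
$$
\limsup_{L\to\infty}\abs{\Gamma_{\alpha L}-\Gamma_L}\leq CR^{-1/2},
$$
and $R$ is arbitrary.

3. It remains to compute the limit of the first term in the r.h.s.\ of \eqref{c4}. Since
$\Delta(u_{\alpha L}-u_L)=b_L-b_{\alpha L}$, this term equals
$$
-\E\bigl[(u_{\alpha L}-u_L)(b_L+b_{\alpha L})\bigr]
=-\E\Bigl[\int(g_\alpha-g_1)B^L\,dx\int(\rho+\rho_\alpha)B^L\,dx\Bigr].
$$
By \eqref{a5} with $p=4$, the second moments converge in \eqref{a6}. By polarisation, the last
expression tends to $-\sigma^2\int(g_\alpha-g_1)(\rho+\rho_\alpha)dx$.
As $g_\alpha-g_1=\Phi*(\rho-\rho_\alpha)$, this limit is
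$$
\sigma^2\iint\Phi(x-y)\bigl(\rho_\alpha(x)\rho_\alpha(y)-\rho(x)\rho(y)\bigr)dx\,dy
=\frac{\sigma^2}{2\pi}\log\alpha,
$$
where we have used $\Phi(\alpha x)=\Phi(x)+\frac1{2\pi}\log\alpha$.
\qed

\end{document}
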